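\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\h#1{\widehat{#1}}
\def\t#1{\widetilde{#1}}
\def\th#1{\widehat{\widetilde{#1}}}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}

\title{Completeness of the Lax pair conservation laws\\ of some lattice equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, apart from three-point laws, the discrete Riccati equation of a Lax pair produces all autonomous local conservation laws of a class of $N\times N$ lattice systems. The class contains the Nijhoff--Quispel--Capel equation, the lattice Boussinesq equation with its modified and Schwarzian versions, and Hietarinta's equations (A-2), (B-2), (C-3) and (C-4). The laws may take values in any abelian group, no regularity is assumed, and the field may have any characteristic (other than $2$ when $N=2$). For the modified lattice Gel'fand--Dikii systems we obtain an explicit basis of all rational conservation laws in every characteristic.
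\end{abstract}

\section{Introduction}

A lattice equation that is consistent around the cube carries its own Lax pair \cite{ABS,BHQK}, and one expects it to have infinitely many conservation laws. Laws on small stencils have been classified by direct computation \cite{RH1,RH2}. Infinite hierarchies have been built by the Gardner method \cite{RS,Rasin}, from recursion operators \cite{MWX} and from master symmetries \cite{XN}. For the lattice potential KdV equation the Gardner laws are known to be distinct \cite{RS,GH}.

Zhang, Cheng and Sun \cite{ZCS} obtained hierarchies by expanding the logarithm of a solution of a discrete Riccati equation. Cheng and Zhang \cite{CZ} carried this out for twelve equations, among them the Nijhoff--Quispel--Capel (NQC) equation and the discrete Boussinesq (DBSQ) equation. Their paper does not decide whether the laws are independent or whether others exist, and the logarithm confines it to characteristic zero. We know of no published classification to all orders for these equations.

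Here we show that the Riccati series itself, before any logarithm is taken, is universal. Modulo trivial and three-point laws, the conservation laws with values in an abelian group $G$ correspond bijectively to pairs of homomorphisms from truncated power series to $G$, one for each lattice direction. This applies to eight of the twelve equations of \cite{CZ} and to systems of every rank. It covers laws that cannot be differentiated, such as measurable or valuation-type laws, and rational laws in positive characteristic.

Two known ideas enter the proof. The comparison of solutions that agree on a half-plane is adapted from cocycle rigidity in dynamics \cite{Sch,KK,DK}. The projective action of a Lax matrix on edge variables is familiar from Yang--Baxter maps \cite{SV}. Sec.~\ref{sec:2} sets up the problem on the NQC and DBSQ equations, and Sec.~\ref{sec:3} proves the general result. The appendices contain the Lax pairs and a classification of three-point laws.

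\section{Group-valued laws of the NQC and DBSQ equations}\label{sec:2}

\subsection{The NQC equation}

We write $\t u=E_nu$ and $\h u=E_mu$ for the shifts of $u=u(n,m)$, and $\Delta_n=E_n-1$, $\Delta_m=E_m-1$. The parameters lie in an algebraically closed field $k$. Solutions take values in an algebraically closed field $\Omega$ of uncountable transcendence degree over $k$, for example $\Omega=\mathbb C$ with $k$ countable. A solution is \emph{generic} if its free initial data on the two coordinate axes are algebraically independent over $k$. We allow $k$ to be enlarged by countably many elements; over $\mathbb C$ this discards only a null set of solutions.

Fix an abelian group $G$. A \emph{local function} is an arbitrary map from generic solutions to $G$ that depends on finitely many sites. A \emph{conservation law} is a pair $(F,J)$ of local functions with
\begin{equation}\label{cl}
\Delta_mF=\Delta_nJ.
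\end{equation}
It is \emph{trivial} if it equals $(\Delta_n\Psi,\Delta_m\Psi)$ with $\Psi$ local, and \emph{three-point} if $F=F(u,\t u)$ and $J=J(u,\h u)$. Its \emph{width} is the least $w$ such that, after adding a trivial law, $F$ involves only $w+1$ consecutive columns.

The NQC equation
\begin{multline}
[(p-\alpha)u-(p+\beta)\t u][(p-\beta)\h u-(p+\alpha)\th u]\\
=[(q-\alpha)u-(q+\beta)\h u][(q-\beta)\t u-(q+\alpha)\th u]
\end{multline}
has the Lax pair $\t\phi=L\phi$, $\h\phi=M\phi$, where
\begin{equation}\label{nqc}
L=\frac1{(\alpha-p)u+(\beta+p)\t u}
\begin{pmatrix}P_-u+\eps\t u&-(\lambda-\alpha^2)u\t u\\ \lambda-\beta^2&-P_+\t u-\eps u\end{pmatrix},
\end{equation}
$P_\pm=(p\pm\alpha)(p\pm\beta)$ and $\eps=\lambda-p^2$. Here and below, $M$ is $L$ with $(p,\t u)$ replaced by $(q,\h u)$. The determinant of $L$ is $\eps$ times a factor independent of $\lambda$. At $\eps=0$ its kernel and image are spanned by
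\begin{equation}\label{nqc2}
((p+\alpha)\t u,\ p-\beta)^T\quad\text{and}\quad((p-\alpha)u,\ p+\beta)^T.
\end{equation}

As in \cite{CZ}, let $\theta=\t\phi_2/\phi_2$ be the formal solution of the Riccati equation that vanishes at $\eps=0$, and let $\eta=\h\phi_2/\phi_2$. Then
\begin{equation}\label{univ}
\Theta:=\theta/\eps=\rho\Bigl(1+\sum_{j\ge1}\theta_j\eps^j\Bigr),\qquad
\eta=\omega+O(\eps),\qquad \h\Theta\,\eta=\t\eta\,\Theta .
\end{equation}

Put $\cO=\Omega[[\eps]]$ and $\cO_R=\cO/\eps^R\cO$. Let $X(G)$ be the group of all homomorphisms $\chi:\cO^\times\to G$ that factor through some $\cO_R^\times$. For $\chi\ne0$ the least such $R$ is its \emph{conductor}. By \eqref{univ}, every $\chi\in X(G)$ gives a conservation law $(\chi(\Theta),\chi(\eta))$. The laws of \cite{CZ} come from $\ln\rho$ and from the coefficients $h_s$ in
\[
\ln\Bigl(1+\sum_j\theta_j\eps^j\Bigr)=\sum_sh_s\eps^s .
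\]
Exchanging the lattice directions gives series $\Theta^*,\eta^*$ and laws $(\chi^*(\eta^*),\chi^*(\Theta^*))$.

\subsection{The DBSQ equation}

For $u=(x,y,z)$ the DBSQ equation reads
\begin{equation}
\t z=x\t x-y,\qquad \h z=x\h x-y,\qquad(\h x-\t x)(z-x\th x+\th y)=p-q.
\end{equation}
With $\eps=\lambda-p$, its Lax matrix is
\begin{equation}\label{bsq}
L=\begin{pmatrix}-\t x&1&0\\-\t y&0&1\\-\eps-x\t y+\t xz&-z&x\end{pmatrix},\qquad\det L=-\eps .
\end{equation}
At $\eps=0$ the kernel is spanned by $(1,\t x,\t y)^T$ and the image is annihilated by $(z,-x,1)$. So, as in \eqref{nqc2}, an edge is determined by its initial point and the kernel, and also by its final point and the image. This is the property we shall use.

For $\theta=\t\phi_1/\phi_1$ one has \cite{CZ}
\[
\t{\t\theta}\,\t\theta\,\theta+(\t{\t{\t x}}-x)\t\theta\theta+(\t{\t y}+z-x\t{\t x})\theta+\eps=0,\qquad\eta=\t x-\h x+\theta,
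\]
and \eqref{univ} holds again. Any valuation on $\Omega$ now gives a real-valued law $(\operatorname{val}\rho,\operatorname{val}\omega)$. In characteristic $2$ the density $h_2=\theta_2-\theta_1^2/2$ is undefined, but $1+\theta_1\eps+\theta_2\eps^2$ is still a conserved density with values in $\cO_3^\times$. We shall see that it has width $4$, whereas in this characteristic no rational $\Omega$-valued law does.

\section{Completeness for multi-component lattice equations}\label{sec:3}

\subsection{Generic description}

Let $u$ take values in an irreducible variety $V$. Let the horizontal edges $(u,\t u)$ and the vertical edges $(u,\h u)$ range over irreducible subvarieties $\mathcal E_1,\mathcal E_2$ of $V\times V$. Let $L$ and $M$ be $N\times N$ matrices, polynomial in $\lambda$ and rational on $\mathcal E_1$ and $\mathcal E_2$ respectively. We assume that $N\ge3$, or that $N=2$ and $\operatorname{char}k\ne2$, and we impose four conditions.
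\begin{itemize}
\item[(L1)] $\det L=c_1(\lambda-\lambda_1)$ and $\det M=c_2(\lambda-\lambda_2)$, where $\lambda_1\ne\lambda_2$ are constants and the nonzero functions $c_i$ are independent of $\lambda$.
\item[(L2)] The maps $(u,\t u)\mapsto(u,\ker L(\lambda_1))$ and $(u,\t u)\mapsto(\t u,\im L(\lambda_1))$ are birational from $\mathcal E_1$ to $V\times\mathbb P^{N-1}$ and to $V\times(\mathbb P^{N-1})^*$. The same holds for $\mathcal E_2$ and $M(\lambda_2)$.
\item[(L3)] The equation gives $\th u$ rationally in terms of a generic corner $(u,\t u,\h u)$. The two new pairs are edges, their Lax matrices are defined and have $c_i\neq0$, and $\h LM=\t ML$.
\item[(L4)] The two ends of a sufficiently long generic horizontal or vertical path are independent generic points of $V$.
\end{itemize}
We put $\eps=\lambda-\lambda_1$.

We use generic points over fields $K$ countably generated over $k$, with three standard facts. Independence is symmetric. Two generic points of an irreducible $K$-variety are conjugate under $\operatorname{Aut}(\Omega/K)$. Every tuple has a conjugate over $K$ that is independent of any prescribed data. Conjugation will be applied only to algebraic objects, never to the values of $F$ or $J$.

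The data on the four half-axes will be called the \emph{arms} of a solution.

\begin{prop}\label{P:1}
{\rm(i)} A generic square has generic edges and is determined birationally by any two adjacent ones. A generic solution is determined by $u=u(0,0)$ and its four arms, and its shifts are generic. Changing one arm leaves the opposite closed half-plane unchanged.

{\rm(ii)} There are a column $\ell$ and a row $\psi$ over $\cO$, each with one fixed component equal to $1$, such that
\begin{equation}\label{lines}
L\ell=\theta\t\ell,\qquad \t\psi L=\theta'\psi,\qquad M\ell=\eta\h\ell,\qquad\h\psi M=\eta'\psi,
\end{equation}
with $\theta,\theta'\in\eps\cO^\times$ and $\eta,\eta'\in\cO^\times$. Over $k(u)$, the first $R$ edges of the right arm correspond birationally to $\ell\bmod\eps^R$, and those of the left arm to $\psi\bmod\eps^R$.
\end{prop}

\begin{proof}
(i) At $\lambda_1$ the matrices $M$ and $\t M$ are invertible, so
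\begin{equation}\label{ker}
\ker\h L=M\ker L,\qquad\im\h L=\t M\im L.
\end{equation}
Two similar relations hold at $\lambda_2$. By (L2) and the first relation, the top edge is generic and the pair (left, bottom) is birationally equivalent to (left, top). In the same way it is equivalent to (right, bottom). By the second relation, this last pair is equivalent to (right, top). The four quadrants can now be filled square by square.

(ii) Let $T=L_{R-1}\cdots L_0$ be the product along the right arm. By (L2), at $\lambda_1$ the kernel of each factor is not contained in the image of the preceding one. So $T(\lambda_1)$ has rank $N-1$, while $\det T$ has order $R$. The Smith form of $T$ is therefore $\operatorname{diag}(1,\dots,1,\eps^R)$, and its kernel in $\cO_R^N$ is a free line. These lines are compatible as $R$ grows, because $\eps L^{-1}$ is integral. They define $\ell$.

The vector $L\ell$ is divisible by $\eps$ exactly once, and $\eps^{-1}L\ell$ spans the line of the next site. Hence $\ell\bmod\eps^R$ determines the $R$ edges rationally, one after another. Both sets of data have $R(N-1)$ parameters, so the correspondence is birational. The relation for $M\ell$ follows from $\h TM=(E_n^RM)T$. For $\psi$, use the left kernel of $L_{-1}\cdots L_{-R}$.
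\end{proof}

A scalar multiple of $\ell$ solves the Lax pair, so $\theta$ and $\eta$ are the Riccati series of \cite{CZ}, up to the sign convention for $\eps$. They satisfy \eqref{univ} by (L3). The class of $\Theta$ modulo $\eps^R$ involves only the first $R+1$ edges of the right arm. The same construction at $\lambda_2$ describes the vertical arms and gives $\Theta^*,\eta^*$.

A \emph{loop} at a generic $u\in V$ is a chain of generic vertical edges from the value $u$ back to the value $u$, with equally many traversed upwards and downwards. Its \emph{holonomy} is the corresponding product of the matrices $M^{\pm1}$, and it has constant determinant. Let $\Gamma_u\subset SL_N(\cO)$ be the group of those constant multiples of holonomies that have determinant $1$.

\begin{prop}\label{P:2}
The map $\Gamma_u\to SL_N(\cO_R)$ is surjective for every $R$.
\end{prop}

\begin{proof}
For $j\ge0$ let $\mathfrak g_j(u)$ be the set of constant matrices $\xi$ such that $\Gamma_u$ has an element congruent to $1+\eps^j\xi$ modulo $\eps^{j+1}$. For a constant row $H$ with last entry $1$, put
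\[
B_j(u,H)=\{a\in\ker H:\ aH\in\mathfrak g_j(u)\}.
\]
This is an additive group, and its definition commutes with $\operatorname{Aut}(\Omega/k)$. We shall prove that $B_j(u,H)=\ker H$ for generic $(u,H)$.

\emph{Step 1: moving a loop sideways.} Let $\gamma=s(1+\eps^j\xi+\cdots)\in\Gamma_u$, with $j\ge1$ and $s\in1+\eps\cO$ a scalar. Attach at $u$ a horizontal edge whose kernel $\Omega l$ is generic over the loop. Carry this edge around the loop by Proposition~\ref{P:1}(i). All the squares are generic, and by \eqref{ker} the edge returns to itself, since $\gamma\equiv1\bmod\eps$. Its far end traces a loop at $\t u$, so $L\gamma L^{-1}\in\Gamma_{\t u}$.

Let $H_1$ annihilate $\im L(\lambda_1)$. Then $\eps L^{-1}\equiv c\,lH_1\bmod\eps$ with $c\neq0$, and
\begin{equation}\label{move}
L\gamma L^{-1}=s\bigl(1+\eps^{j-1}\iota(\xi l)H_1+\cdots\bigr),\qquad\iota=cL(\lambda_1).
\end{equation}
By (L2), the pair $(\t u,H_1)$ is generic and $k(u,l)=k(\t u,H_1)$. The map $\iota$ is an isomorphism $\Omega^N/\Omega l\to\ker H_1$ defined over this field. In particular,
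\begin{equation}\label{move2}
\xi\in\mathfrak g_j(u),\quad l\text{ generic over }k(u,\xi)
\quad\Longrightarrow\quad\iota(\xi l)\in B_{j-1}(\t u,H_1),
\end{equation}
because the loop can be conjugated over $k(u,\xi)$ to be independent of $l$.

\emph{Step 2: $B_j\ne0$ for all $j$.} Fix $t\ge1$. A generic upward path of length $r$ from $u$ has $r(N-1)$ parameters. Its end point and its matrix product $g$ modulo $\eps^t$ have at most $\dim V+N^2t$ parameters. For large $r$ the path therefore has a conjugate, different from itself, with the same end point and with product $g'\equiv g\bmod\eps^t$.

The kernel of $g$ modulo $(\lambda-\lambda_2)^r$ determines the path, so $g'\ne g$. Thus $\gamma=g'^{-1}g$ lies in $\Gamma_u$, is congruent to $1$ modulo $\eps^t$, and is not $1$. It is not a scalar either, since a scalar of determinant $1$ is constant. Hence $\gamma=s(1+\eps^j\xi+\cdots)$ with $j\ge t$, $s\equiv1\bmod\eps^t$ and $\xi$ non-scalar.

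A generic $l$ is not an eigenvector of $\xi$, so the new coefficient in \eqref{move} is nonzero and nilpotent, and again non-scalar. After $j-t+1$ moves we reach order $t-1$, where $s$ plays no role. So $B_{t-1}\ne0$ for one generic pair, and hence for all of them.

\emph{Step 3: $B_j=\ker H$.} Let $d_j$ be the largest transcendence degree over $k(u,H)$ of a nonzero element of $B_j(u,H)$. We claim that
\begin{equation}\label{grow}
d_{j-1}\ge\min(d_j+1,\,N-1).
\end{equation}
Take a nonzero $a\in B_j(u,H)$ of degree $d_j$, and let $Y$ be its locus over $\overline{k(u,H)}$. Take $l$ generic over $k(u,H,a)$ and put $K=\overline{k(u,l)}$. The class $b=(Hl)a\bmod l$ is nonzero and has degree $d_j$ over $K(H)$. By \eqref{move2}, $d_{j-1}$ is at least its degree over $K$. It is enough to show that $d_j=N-1$ if this degree is only $d_j$.

In that case the locus of $b$ over $K$ is $(Hl)Y\bmod l$. Let $(H',Y')$ be a conjugate of $(H,Y)$ over $K$, with $H'$ independent of $(H,a)$. The same locus then equals $(H'l)Y'\bmod l$. So $Y'$ contains the vector $a'\in\ker H'$ defined by $(H'l)a'\equiv(Hl)a\bmod l$. Note that $H'a\neq0$. Scale $l$ so that $H'l=1$ and put $v=a-(H'a)l$. Then
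\[
a'=(Hl)v=-\frac{(Hv)\,v}{H'a}.
\]
Since $l$ is generic over $k(u,H,H',a)$, the vector $v$ is generic in $\ker H'$ over this field. So is $a'$, because $v\mapsto(Hv)v$ is generically finite on $\ker H'$. As $Y'$ is defined over $\overline{k(u,H')}$, we get $d_j=\dim Y'=N-1$. This proves \eqref{grow}.

Descending from a large index gives $d_j=N-1$ for all $j$. So $B_j(u,H)$ contains one generic vector of $\ker H$, hence all of them. Being a group, it is $\ker H$.

\emph{Step 4.} For $j=0$ we have found in $\Gamma_u\bmod\eps$ the transvection groups $1+(\ker H)H$ for all generic $H$. A subgroup generated by closed connected subgroups is closed \cite[Prop.~2.2]{Borel}. It therefore contains all transvections and equals $SL_N(\Omega)$. For $j\ge1$ the additive group $\mathfrak g_j(u)$ contains the linear span of the matrices $aH$, which is $\mathfrak{sl}_N(\Omega)$. Induction on $R$ finishes the proof.
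\end{proof}

\subsection{Main results}

\begin{prop}\label{P:3}
Assume {\rm(L1)--(L4)} and let $G$ be any abelian group. Every $G$-valued conservation law can be written as
\begin{equation}\label{main}
\begin{aligned}
F&=\chi(\Theta)+\chi^*(\eta^*)+F_0(u,\t u)+\Delta_n\Psi,\\
J&=\chi(\eta)+\chi^*(\Theta^*)+J_0(u,\h u)+\Delta_m\Psi,
\end{aligned}
\end{equation}
where $(F_0,J_0)$ is a three-point law, $\Psi$ is local, and $\chi,\chi^*\in X(G)$ are unique. Thus
\[
\frac{\{\text{conservation laws}\}}{\{\text{three-point laws}\}+\{\text{trivial laws}\}}\ \cong\ X(G)\oplus X(G).
\]
If $\chi\ne0$ has conductor $R$, the law has width exactly $R+1$.
\end{prop}

\begin{proof}
Write $F_{i,j}=E_n^iE_m^jF$, and similarly for other functions. Choose $r$ so that $F$ and $J$ involve only sites with $|n|,|m|<r$.

\emph{Step 1: a mixed difference.} Let $Q=(\ell_1,\ell_2,\psi_1,\psi_2)$ and two vertical arms be jointly generic over $k(u)$. Let $U_{ab}$ be the solution with right arm $\ell_a$ and left arm $\psi_b$. Put
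\[
S=\sum_{i=-r}^{r-1}F_{i,0},\qquad D=S(U_{11})+S(U_{22})-S(U_{12})-S(U_{21}).
\]
Any term independent of one of the two horizontal arms cancels from $D$. So $D$ does not change when $r$ is increased. Nor does it change when the sum is moved to another row, because
\[
\sum_{i=-r}^{r-1}(F_{i,j+1}-F_{i,j})=J_{r,j}-J_{-r,j}.
\]

Row $-r$ does not see the upper arm, and row $r$ does not see the lower one. Any two choices of vertical arms can be compared through a third independent choice. Hence $D=D(u;Q)$ depends only on $u$ and on $Q\bmod\eps^R$, for some $R$.

Write $gQ=(g\ell_1,g\ell_2,\psi_1g^{-1},\psi_2g^{-1})$, each entry being taken up to a unit. Computing $D$ on row $1$ and using \eqref{lines} gives
\begin{equation}\label{inv}
D(\h u;MQ)=D(u;Q)
\end{equation}
for every generic vertical edge $(u,\h u)$ independent of $Q$ over $k(u)$.

\emph{Step 2: $D$ is a homomorphism applied to a cross-ratio.} Let $g\in SL_N(\cO_R)$ and let $Q$ be generic over $k(u,g)$. By Proposition~\ref{P:2}, $g$ comes from a loop. Conjugating over $k(u,g)$, we may take this loop independent of $Q$. Then \eqref{inv} gives $D(u;gQ)=D(u;Q)$.

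Consider the cross-ratio
\[
\kappa(Q)=\frac{(\psi_1\ell_2)(\psi_2\ell_1)}{(\psi_1\ell_1)(\psi_2\ell_2)}\in\cO_R^\times .
\]
Let $Q,Q'$ be generic quadruples with the same $\kappa$. After rescaling, they have the same invertible matrix of pairings $(\psi_b\ell_a)$. For each of them
\[
\cO_R^N=\langle\ell_1,\ell_2\rangle\oplus(\ker\psi_1\cap\ker\psi_2).
\]
Hence $Q'=g_0Q$ for some $g_0\in GL_N(\cO_R)$. We can arrange $\det g_0=1$. For $N\ge3$, adjust $g_0$ on the second summand. For $N=2$, multiply it by a scalar, using that every unit is a square when $\operatorname{char}k\neq2$. For $g\in SL_N(\cO_R)$ generic over all these data,
\[
D(u;Q)=D(u;gg_0Q)=D(u;gQ')=D(u;Q').
\]
So $D=\chi_u(\kappa)$ for a function $\chi_u$ on the elements of $\cO_R^\times$ generic over $k(u)$.

Now take three independent columns $\ell_1,\ell_2,\ell_3$. The values of $D$ for the pairs $(1,2)$ and $(2,3)$ add up to its value for $(1,3)$. The first two cross-ratios are independent and generic, and their product is the third. Hence $\chi_u(\kappa\kappa')=\chi_u(\kappa)+\chi_u(\kappa')$ for independent generic $\kappa,\kappa'$. As in \cite{Weil}, put
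\begin{equation}\label{ext}
\chi_u(c)=\chi_u(c\kappa)-\chi_u(\kappa),\qquad\kappa\text{ generic over }k(u,c).
\end{equation}
Generic additivity shows that this is independent of $\kappa$ and extends $\chi_u$ to a homomorphism on $\cO_R^\times$.

By \eqref{inv}, $\chi_{\h u}=\chi_u$. By (L4), any two generic values of $u$ are joined by vertical paths to a common third one. So $\chi_u=\chi$ is independent of $u$. Column sums of $J$ give in the same way a mixed difference $D^*$ and a homomorphism $\chi^*$. The map $(F,J)\mapsto(\chi,\chi^*)$ is additive. It vanishes on trivial and three-point laws, whose row and column sums split into terms that each miss an arm.

\emph{Step 3: the Riccati laws.} Let $(F,J)=(\chi_0(\Theta),\chi_0(\eta))$. The terms $F_{i,0}$ with $i\ge0$ do not involve the left arm. By \eqref{lines}, $\theta\,\t\psi\t\ell=\theta'\,\psi\ell$, and so
\[
\prod_{i=-r}^{-1}\Theta_{i,0}=\frac{(\psi\ell)_{-r,0}}{\psi\ell}\prod_{i=-r}^{-1}\frac{\theta'_{i,0}}{\eps}.
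\]
Take $r$ larger than the conductor of $\chi_0$. Modulo the relevant power of $\eps$, only the denominator $\psi\ell$ involves the right arm. Hence $D=\chi_0(\kappa)$. Also $\eta_{0,j}$ misses the lower arm for $j\ge0$ and the upper arm for $j<0$, so $D^*=0$.

This law is therefore sent to $(\chi_0,0)$, and its mirror image to $(0,\chi_0)$. This proves that every pair occurs and that $\chi,\chi^*$ in \eqref{main} are unique. After subtracting two Riccati laws we may assume $D=D^*=0$.

\emph{Step 4: the case $D=D^*=0$.} For $z\in\mathbb Z^2$ let $C_z$ be the signed sum of $F$ and $J$ along a lattice path from $0$ to $z$. By \eqref{cl} it does not depend on the path. If generic solutions $U,U'$ differ in one arm only, they agree on a half-plane. Put
\[
W(U,U')=C_z(U)-C_z(U'),
\]
with $z$ in that half-plane at distance at least $r$ from its boundary. This is independent of $z$, depends on finitely many sites, and is additive under successive changes of the same arm.

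Change two arms in turn and then change them back. For adjacent arms the four values of $W$ sum to zero, because one $z$ serves for all four. For opposite arms they sum to $-D$ or $-D^*$, which is again zero.

Choose four generic reference arms, as formal columns and rows, and adjoin them to $k$. Define $\Psi(U)$ as the sum of $W$ over the four steps that replace the reference arms by those of $U$, keeping $u$ fixed. The order of the steps does not matter. Putting any given arm last shows that $W(U,U')=\Psi(U')-\Psi(U)$. The trivial law $(\Delta_n\Psi,\Delta_m\Psi)$ has the same $W$, so after subtracting it we have $W=0$.

If $U,U'$ differ in one arm and $E_nU,E_nU'$ differ only in that same arm, then
\[
W(E_nU,E_nU')=W(U,U')-F(U)+F(U'),
\]
and hence $F(U)=F(U')$. This applies to every change of the left, upper or lower arm. It also applies to every change of the right arm that keeps its first edge. Two solutions with the same first edge are linked by such changes through a third independent one. So $F=F_0(u,\t u)$, and likewise $J=J_0(u,\h u)$.

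\emph{Step 5: the width.} Suppose that $F$ involves $w+1$ consecutive columns. The terms of $S$ that see both horizontal arms lie in $|n|\le w-1$. So $D=0$ if $w\le1$, and otherwise Steps 1 and 2 apply with $R=w-1$. Thus conductor $R$ forces $w\ge R+1$. Formula \eqref{main} with $\Psi=0$ attains this bound.
\end{proof}

To make this explicit, define additive homomorphisms $P_s$ on $\cO^\times$ by
\[
\eps\,\Theta^{-1}\partial_\eps\Theta=\sum_{s\ge1}P_s(\Theta)\eps^s .
\]
They are polynomials in the $\theta_j$ with integer coefficients. In characteristic zero, $P_s=s\,h_s$.

\begin{prop}\label{P:4}
{\rm(i)} If $G$ is a commutative algebraic group and $F,J$ are rational, then $\chi,\chi^*$ are homomorphisms of algebraic groups, and $F_0,J_0,\Psi$ can be taken rational.

{\rm(ii)} For rational laws with $G=\Omega^\times$, $\chi(\Theta)$ is an integer power of $\rho$. For rational laws with $G=\Omega$, the possible $\chi$ have the basis $P_1,P_2,\dots$ in every characteristic. In characteristic $\pi>0$ one has $P_{\pi s}=P_s^\pi$, and no rational $\Omega$-valued law with $\chi\ne0$ has width $w\equiv2\pmod\pi$.

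{\rm(iii)} If $\Omega=\mathbb C$, $G=\mathbb R$ and $F,J$ are Borel functions, then $\chi(\Theta)$ is a real linear combination of $\ln|\rho|$ and finitely many $\operatorname{Re}h_s$, $\operatorname{Im}h_s$.

The same statements hold for $\chi^*$.
\end{prop}

\begin{proof}
Fix generic $u,\ell_1,\psi_1,\psi_2$ and vertical arms. Then $\kappa$ is one member of a birational system of $N-1$ coordinates for $\ell_2$, each with values in $\cO_R$. Fix the other members generically. We see that $\chi(\kappa)=D$ is rational, or Borel, on generic elements. By \eqref{ext}, $\chi$ is a morphism, or a Borel map, everywhere. The construction of $\Psi$ preserves rationality, which gives (i). A Borel homomorphism of Lie groups is continuous, and $\cO_R^\times\cong\mathbb C^\times\times\mathbb C^{R-1}$ through $(\rho,h_1,\dots,h_{R-1})$. This gives (iii).

For (ii), $\cO_R^\times$ is the product of $\Omega^\times$ and a unipotent group, which settles the case $G=\Omega^\times$. An additive algebraic $\chi$ vanishes on $\Omega^\times$. It is determined by the polynomial $\chi(1-t\eps)$ in $t$, since the elements $1-t\eps$ generate the unipotent factor. This polynomial has no constant term, and $P_s(1-t\eps)=-t^s$. So the $P_s$ form a basis, and $P_{\pi s}=P_s^\pi$.

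For $\pi\nmid s$, the homomorphism $P_s$ vanishes on $1+\eps^{s+1}\cO$, and $P_s(1+t\eps^s)=st$. A nonzero additive $\chi$ therefore has conductor $s+1$ for some $s$ prime to $\pi$. Its width is $s+2$.
\end{proof}

Finally we list systems to which these results apply. Besides the equations of \cite{CZ}, we include the modified lattice Gel'fand--Dikii (mGD) system (cf.~\cite{NPCQ}). It has fields $u_i$, $i\in\mathbb Z/N$, $N\ge3$, with $\prod_iu_i=1$, and reads
\begin{equation}\label{mgd}
\th u_i=\frac{\t u_i\h u_i}{u_{i+1}}\,\frac{w_{i+1}}{w_i},\qquad w_i=p\t u_i-q\h u_i .
\end{equation}
For $N=3$ and $(u_1,u_2,u_3)=(y,x/y,1/x)$ it is the modified DBSQ (mDBSQ) equation.

\begin{prop}\label{P:5}
Conditions {\rm(L1)--(L4)} hold in the following cases.
\begin{center}
\begin{tabular}{ll}
NQC & $p^2\ne q^2$,\quad $p^2,q^2\notin\{\alpha^2,\beta^2\}$,\quad $\operatorname{char}k\ne2$\\
DBSQ, (B-2) & $p\ne q$\\
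(A-2), Schwarzian DBSQ & $p\ne q$,\quad $pq\ne0$\\
(C-3) & $p\ne q$,\quad $pq(p+d_2)(q+d_2)\ne0$\\
(C-4) & $p\ne q$,\quad $(p^2+d)(q^2+d)\ne0$\\
mDBSQ $(N=3)$, mGD & $p^N\ne q^N$,\quad $pq\ne0$
\end{tabular}
\end{center}
For mGD, a basis of all rational $\Omega$-valued conservation laws modulo trivial ones consists of the constant laws $(1,0)$ and $(0,1)$, the laws
\[
(P_s(\Theta),P_s(\eta)),\qquad(P_s(\eta^*),P_s(\Theta^*)),\qquad s\ge1,
\]
and the componentwise $\mu$-th powers of the $N+1$ laws
\begin{equation}\label{three}
\Bigl(p\sum_i\frac{\t u_i}{u_i},\ q\sum_i\frac{\h u_i}{u_i}\Bigr),\qquad
\Bigl(\frac{qu_{i+1}}{\t u_i},\ \frac{pu_{i+1}}{\h u_i}\Bigr),\quad i\in\mathbb Z/N .
\end{equation}
Here $\mu=1$ in characteristic $0$, and $\mu\in\{1,\pi,\pi^2,\dots\}$ in characteristic $\pi$.
\end{prop}

The conditions are checked in Appendix~\ref{A:A}. The basis follows from Propositions~\ref{P:3} and \ref{P:4} and Appendix~\ref{A:B}.

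\section{Conclusion}

For Lax pairs satisfying (L1)--(L4), the identity $\h\Theta\eta=\t\eta\Theta$ and its mirror image contain every conservation law that does not fit on a single square. In particular, for eight of the equations in \cite{CZ} the laws found there are independent. Together with their mirror images and the three-point laws, they account for all rational laws and for all real Borel laws.

Several cases are not covered. The lattice nonlinear Schr\"odinger equation, (C-2.1), (C-2.2) and the Toda-modified DBSQ equation, in the form given in \cite{CZ}, do not satisfy (L2). We have excluded explicit dependence on $n$ and $m$, and the case $N=2$ in characteristic $2$. The three-point laws have been listed only for mGD, and only in the rational additive case.

\appendix

\section{Lax pairs of the equations in Proposition \ref{P:5}}\label{A:A}

Except for mGD, the Lax pairs are those of \cite{BHQK}, as reproduced in \cite{CZ}, and (L3) is the Lax property established there. For NQC and mDBSQ we have conjugated by a constant diagonal matrix, so that only the square or the cube of the original spectral parameter appears. We write $l$ for the kernel of $L(\lambda_1)$ and $H$ for the row annihilating its image.

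For NQC, (L2) follows from \eqref{nqc2}. For DBSQ it follows from the vectors given after \eqref{bsq} and the edge relation.

For mDBSQ, $\lambda_1=p^3$ and
\[
L=\frac1y\begin{pmatrix}p\t y&0&-\lambda\\-\t xy&py&0\\0&-y\t y/x&p\t xy/x\end{pmatrix},\qquad
\begin{aligned}&\det L=(p^3-\lambda)\t x\t y/(xy),\\&l=(p^2,p\t x,\t y)^T,\\&H=(\t xy,p\t y,p^2x).\end{aligned}
\]

Hietarinta's equations \cite{Hie} have $\lambda_1=p$ and $l=(\t z,\t y,1)^T$. In each case the edge relation, which is imposed in both directions, gives $\t x$ from $u$ and $l$.

For (A-2), with $\t xz=\t y+x$ and $x\th z=y+(p\t x-q\h x)/(\t z-\h z)$,
\[
L=\frac1z\begin{pmatrix}yz/x&\lambda/x&\lambda-(p\t xz+yz\t z)/x\\-\t xz&\t z&x\t z\\z&0&-z\t z\end{pmatrix},\qquad
\begin{aligned}&\det L=(p-\lambda)\t x\t z/(xz),\\&H=(x\t z,-p,-y\t z-p\t x).\end{aligned}
\]

For (B-2), with $x\t x=\t y+z$ and $\th z=(d+x)\th x-dx-y+(p-q)/(\t x-\h x)$,
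\[
L=\frac1x\begin{pmatrix}-x(d+x)&dx+y&x(p-\lambda)+x(d+x)\t z-(dx+y)\t y\\-x\t x&\t z&z\t z\\0&-1&\t y\end{pmatrix},
\]
\[
\det L=(p-\lambda)\t x/x,\qquad H=\bigl(\t x,\,-d-x,\,(dx+y)\t x-(d+x)\t z\bigr).
\]
In these two cases $\t u$ and $H$ give $x$, then $y$, and then $z$ by the edge relation.

Equations (C-3) and (C-4) read
\[
z\t y=\t x-x,\qquad y\th z=f+z\,\frac{p\t y\h z-q\h y\t z}{\t z-\h z},
\]
with $f=d_1+d_2x$ and $f=d+x\th x$ respectively. Their Lax data are
\[
L=\frac1z\begin{pmatrix}a/y&bz\t z/y&-c\t z/y\\0&-z&\t x-x\\1&0&-\t z\end{pmatrix},\qquad
\begin{aligned}&\det L=(\lambda-p)\t y\t z/(yz),\\&H=(y,\ b|_{\lambda=p}\,\t z,\ -a),\end{aligned}
\]
where
\begin{align*}
(a,b,c)&=(d_1+d_2x-p(\t x-x),\ \lambda,\ d_1+d_2x)&&\text{for (C-3)},\\
(a,b,c)&=(d+x\t x-p(\t x-x),\ \lambda-x,\ d+x^2)&&\text{for (C-4)}.
\end{align*}
The ratio $H_3/H_2$ is a M\"obius function of $x$. It is nondegenerate if $p(p+d_2)\ne0$ for (C-3), and if $p^2+d\ne0$ for (C-4). So we recover $x$, then $y$ and $z$. The Schwarzian DBSQ equation is (C-3) with $d_1=d_2=0$, after renaming the fields.

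For mGD take $L=\operatorname{diag}(p\t u_i/u_i)+\Lambda$, where $\Lambda$ has ones on the superdiagonal and $\lambda$ in the lower left corner. Then $\det L=p^N-(-1)^N\lambda$. The relation $\h LM=\t ML$ reduces to
\begin{equation}\label{mgd2}
p\frac{\th u_i}{\h u_i}+q\frac{\h u_{i+1}}{u_{i+1}}=q\frac{\th u_i}{\t u_i}+p\frac{\t u_{i+1}}{u_{i+1}},
\end{equation}
which is \eqref{mgd}. Ratios of consecutive entries of $l$, or of $H$, give the ratios $\t u_i/u_i$, so (L2) holds.

Condition (L4) is immediate for NQC, mDBSQ and mGD, where $\mathcal E_i=V\times V$. For the three-component equations two steps suffice. Two components of $\t{\t u}$ are free. The third depends nontrivially on a free component of $\t u$, namely $\t y$ for DBSQ and $\t z$ for the others.

\section{Rational three-point laws of the mGD system}\label{A:B}

The pairs \eqref{three} satisfy \eqref{cl}. The first does so by summing \eqref{mgd2} over $i$, and the others by dividing \eqref{mgd2} by $\th u_i/u_{i+1}$. Their $\mu$-th powers are laws because the Frobenius map is additive. We show that these laws and the constants span all rational three-point laws $(F,J)$ modulo trivial ones.

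\emph{Poles.} Here $V$ is a torus, $\det L$ and $\det M$ do not depend on the fields, and the maps in (L2) are open embeddings. Take a square whose bottom edge is generic in a prime divisor $Z\subset V\times V$, with $\h u$ generic over it. The relations \eqref{ker} and their analogues at $\lambda_2$ still hold.

If $Z$ dominates both factors, both vertical edges are generic. By \eqref{cl}, a pole of $F$ along $Z$ then forces a pole of the same kind at the top edge. The union of such poles would define hypersurfaces $Z_u\subset\mathbb P^{N-1}$ with $M(\lambda_1)Z_u\subset Z_{\h u}$. Equality holds since the degrees agree. Then $\Gamma_u\bmod\eps$ would preserve $Z_u$, contrary to Proposition~\ref{P:2}. So $F$, and likewise $J$, has no such poles.

If $Z=Z_0\times V$, the top and right edges are generic. Hence $F(u,\t u)-J(u,\h u)$ has no pole along $u\in Z_0$. Add the trivial law with $\Psi(u)=F(u,v)$, where $v$ is a generic constant. This removes all poles of this type from $F$ and $J$.

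If $Z=V\times Z_0$, the left and top edges are generic. The right edge is generic in $Z_0\times V$, where $J$ is now regular. So $F$ is regular along $Z$. The same holds for $J$, and both are Laurent polynomials.

\emph{Monomials.} Exponents lie in the torsion-free lattice $\mathbb L=\mathbb Z^N/\mathbb Z(1,\dots,1)$. Let $e_i$ be the images of the standard basis vectors, and let $\sigma e_i=e_{i+1}$. The map $\sigma-1$ is injective on $\mathbb L$.

Equation \eqref{mgd} is invariant under $u_i\mapsto a_ib_{i+n+m}u_i$ with $\prod a_i=\prod b_i=1$. The monomials $u^A\t u^B$ and $u^A\h u^B$ have weight $(A+B,A+\sigma B)$, which determines $(A,B)$. So \eqref{cl} splits into identities
\begin{equation}\label{split}
\th u^{\,B'}(f'\h u^{A'}-j'\t u^{A'})=u^A(f\t u^B-j\h u^B),\qquad A'+B'=A+B.
\end{equation}
Here $f,j$ are the coefficients of $F,J$ at $(A,B)$, and $f',j'$ are those at $(A',B')$. By \eqref{mgd},
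\[
\th u^{\,B'}=\t u^{B'}\h u^{B'}u^{-\sigma B'}\prod_iw_i^{\nu_i},
\]
where $\nu=\sigma B'-B'$ is regarded as an integer vector with zero sum. If the right side of \eqref{split} is nonzero, comparing powers of $u$ gives $A=-\sigma B'$. If also $A\ne0$, then $\nu$ has an entry $\nu_i>0$ and an entry $\nu_l<0$, and $w_i$ divides the right side.

It follows that $f=j$ whenever $B=0$ and $A\ne0$. We remove these terms by adding a trivial law. For $A=0$ and $B\ne0$, a nonzero right side would need $B'=0$ and $A'=B$, where now $f'=j'=0$. So these terms vanish too.

It remains to treat $A,B\ne0$. Put $t_i=\t u_i/\h u_i$. Then $pt_i-q$ divides $ft^B-j$, so $B\in\mathbb Ze_i$. Similarly $pt_l-q$ divides $f'-j't^{A'}$, so $A'\in\mathbb Ze_l$. For $N\ge3$, factors $t_i-c$ and $t_l-c'$ with $cc'\neq0$ are non-associate primes. Unique factorization in \eqref{split} shows that each of the two binomials has a single root. Therefore
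\[
\nu=\mu(e_i-e_l),\qquad B=\pm\mu e_i,\qquad A'=\pm\mu e_l,
\]
with $\mu$ as in Proposition~\ref{P:5}.

We also have $\sigma B'+B'=B-A'$. Equal signs would give $B'=0$, which is excluded. Opposite signs give one of
\begin{align*}
(A,B)&=\mu(-e_i,e_i),&(A',B')&=\mu(-e_{i-1},e_{i-1}),\\
(A,B)&=\mu(e_{i+1},-e_i),&(A',B')&=(A,B).
\end{align*}
In either case \eqref{split} fixes $(f,j,f',j')$ up to a common factor. The first case links all values of $i$, and the second leaves each $i$ free. These are exactly the $\mu$-th powers of \eqref{three}.

Finally, a three-point law has $W=0$ in Step 4 of Proposition~\ref{P:3}. If it is trivial, its $\Psi$ therefore depends on $u$ alone. Its Laurent expansion then contains neither a constant term nor a monomial with $A,B\ne0$. So the laws listed are independent modulo trivial ones.

\end{document}
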